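\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\var}{\operatorname{var}}

\begin{document}
\title{Regular resolution proofs of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{regular resolution, width of proofs, size of proofs, proof search}

\begin{abstract}
This paper studies regular resolution refutations of bounded width.
We construct sets of $N$ clauses that have regular refutations of width $6$,
although all of their regular refutations, of whatever width, have size
$2^{\Omega(N/\log N)}$. The same construction shows that it is PSPACE-complete
to decide whether a set of clauses has a regular refutation of width $3$, and
NP-hard to distinguish linear regular size from regular size
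$2^{N^{1-\varepsilon}}$. In general resolution, by contrast, bounded width
guarantees a refutation of polynomial size that can be found in polynomial time.
\end{abstract}

\maketitle

\section*{Introduction}

In general resolution, size and width control each other. A short refutation
can be replaced by a fairly narrow one \cite{BW}. A refutation of bounded width
can be replaced by one of polynomial size, and a simple search will find it.
Urquhart \cite{U12} showed that the first of these facts has no counterpart for
regular resolution. He also placed the problem of deciding regular width in
PSPACE, and Berkholz \cite{Ber} proved it complete for that class when the width
is part of the input.

We show that the second fact fails for regular resolution as well. There are
sets of $N$ clauses with constant regular width and regular size
$2^{\Omega(N/\log N)}$ (Theorem~\ref{main}). They have general refutations of
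linear size, and for such clause sets the exponent is within a factor
$O(\log\log N)$ of the largest possible. Deciding regular width is
PSPACE-complete already for the fixed width $3$ (Theorem~\ref{pspace}). Finally,
it is NP-hard to approximate regular size within a factor
$2^{N^{1-\varepsilon}}$, even when a general refutation of linear size is
supplied (Theorem~\ref{np}).

All of these results come from one translation of quantified Boolean formulas
into sets of clauses. A narrow regular refutation of the translation has to play
the evaluation game for the formula, and its size reflects how much the
existential player must remember. The first part of the paper collects the tools
and reviews earlier work. The second part gives the translation and its
consequences.

\section{Resolution proofs and their width}

A \emph{clause} is a set of literals in which no variable appears twice, read as
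a disjunction. Its \emph{width} is its cardinality, and $\var(C)$ is the set of
variables in the clause $C$. We write $p_1,\dots,p_k\to q$ for the clause
$\neg p_1\vee\dots\vee\neg p_k\vee q$, and call $q$ its \emph{conclusion}.

A \emph{refutation} of a set of clauses $\Sigma$ is a finite directed acyclic
graph in which each node $\nu$ carries a clause $C_\nu$. Every node can be
reached from the \emph{root}, which carries the empty clause. The leaves carry
clauses of $\Sigma$, the \emph{initial} clauses. Each of the other nodes has
edges to two \emph{premisses}, carrying $C\vee z$ and $D\vee\neg z$, and itself
carries $C\vee D$. The variable $z$ is the \emph{pivot} of that node.

The \emph{size} of a refutation is its number of nodes. As in \cite{U12}, a
clause may occur at several nodes, and each occurrence is counted. The
\emph{width} of a refutation is the largest width of its clauses. A refutation
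is \emph{regular} if no variable is a pivot twice on the same path. It is
\emph{ordered} if the pivots on all paths follow one linear order of the
variables, and it is a \emph{tree} refutation if its graph is a tree. The
\emph{regular width} and \emph{regular size} of $\Sigma$ are the least width and
the least size of its regular refutations. Logarithms are to base two unless
another base is shown, and $[a,b)$ denotes an interval of integers.

Since the root is empty, each variable of $C_\nu$ is a pivot before $\nu$ on
every path from the root to $\nu$. We say that a variable $z$ is \emph{lost} at
$\nu$ if it is a pivot before $\nu$ on \emph{some} such path, but
$z\notin\var(C_\nu)$. The following observation, familiar from \cite{AJPU}, is
the only use of regularity in our analysis of narrow refutations.

\begin{lem}\label{lost}
Let $\nu$ be a node in a regular refutation of $\Sigma$. Every total assignment
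that falsifies $C_\nu$ falsifies a clause of $\Sigma$ containing no variable
that is lost at $\nu$.
\end{lem}

\begin{proof}
By soundness, the assignment falsifies the clause at some leaf reachable from
$\nu$. Suppose that this clause contains a variable $z$ lost at $\nu$. As
$z\notin\var(C_\nu)$, it is a pivot on the path from $\nu$ to the leaf. It is
also a pivot before $\nu$ on a path from the root. Joining the two paths
contradicts regularity.
\end{proof}

\section{Programs and substitution}

We describe refutations by strategies for a Prover who queries variables and
forgets answers, as in \cite{LNNW,AD,U12}. A \emph{program} for $\Sigma$ is a
finite rooted directed acyclic graph in which each node has a partial
assignment, its \emph{record}. The record of the root is empty, and the record
of a leaf falsifies a clause of $\Sigma$. An inner node with record $\alpha$
queries a variable $z$ not assigned by $\alpha$. For each answer $b\in\{0,1\}$
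it has an edge to a node whose record is contained in $\alpha\cup\{z=b\}$.

A program is \emph{read-once} if no variable is queried twice on a path, and
\emph{ordered} if all paths follow one linear order of the variables. It is
\emph{slim} if the records of its inner nodes assign at most two variables; the
records of its leaves then assign at most three. Every refutation is a program,
if we take as the record of $\nu$ the least assignment falsifying $C_\nu$. The
converse is also standard.

\begin{lem}\label{program}
If $\Sigma$ has a program with $s$ nodes whose records assign at most $k$
variables, then $\Sigma$ has a refutation with size at most $s$ and width at
most $k$. If the program is read-once, ordered, or a tree, then the refutation
is respectively regular, ordered, or a tree.
\end{lem}

\begin{proof}
Working from the leaves, we attach to each node a clause falsified by its
record. A leaf receives an initial clause. Consider a node that queries $z$. If
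the clause attached to one of its children does not mention $z$, we reuse that
clause with its derivation. Otherwise we resolve the two clauses on $z$. The
root receives the empty clause, and we discard whatever is not used in deriving
it. The pivots on a path of the refutation form a subsequence of the queries on
a path of the program.
\end{proof}

Let $\Sigma$ be a set of clauses of width at most $3$. We form $\Sigma^\oplus$
by substituting $z'\oplus z''$ for each variable $z$. That is, a clause $C$ of
width $w$ is replaced by $2^w$ clauses of width $2w$, one excluding each
assignment to the new variables that makes $C$ false. The second part of the
next lemma is the restriction argument of Alekhnovich and Razborov, reported in
\cite{BS}. We include the proof to check that it preserves regularity.

\begin{lem}\label{xor}\hfill
\begin{enumerate}[\rm(1)]
\item If $\Sigma$ has a slim program with $s$ nodes, then $\Sigma^\oplus$ has a
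refutation with size $O(s)$ and width at most $6$. This refutation is regular if
the program is read-once, and ordered if the program is ordered.
\item If $\Sigma^\oplus$ has a regular refutation with size $S$, then $\Sigma$
has a regular refutation with size at most $S$ and width at most $\log_{4/3}S$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), make one copy of each node for each way of expressing its record in the
new variables; there are at most eight. Replace a query to $z$ by successive
queries to $z'$ and $z''$. No record assigns more than six variables, so
Lemma~\ref{program} applies.

For (2), independently for each $z$, choose one of $z',z''$ at random and give
it a random value. Call this restriction $\rho$. A clause that involves $r$ of
the pairs $\{z',z''\}$ fails to be satisfied by $\rho$ with probability at most
$(3/4)^r$. Hence we can fix $\rho$ so that it satisfies every clause in the
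refutation that involves more than $\log_{4/3}S$ pairs.

View the refutation as a read-once program. Bypass each query to a variable set
by $\rho$, following the edge that $\rho$ dictates. The records of the nodes
still reachable are consistent with $\rho$, so each involves at most
$\log_{4/3}S$ pairs. Under $\rho$, the unset member of the pair $\{z',z''\}$
stands for $z$ or for $\neg z$. Translate the queries and records accordingly,
omitting the variables set by $\rho$. The result is a read-once program for
$\Sigma$, and we apply Lemma~\ref{program} again.
\end{proof}

\section{Size and width of regular resolution proofs}

Ben-Sasson and Wigderson \cite{BW} proved that a set of clauses of width $w$ in
$n$ variables with a refutation of size $S$ has a refutation of width
$w+O(\sqrt{n\log S})$. The following result rules out a regular version of their
theorem.

\begin{thm}[Urquhart \cite{U12}]
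For infinitely many $n$, there is a set of clauses of width $O(\log^5 n)$ in
$n-1$ variables that has regular size $n^{O(\log^4 n)}$ and regular width
$\Omega(n/\log n)$.
\end{thm}

In the opposite direction, general resolution needs only a counting argument.
There are $n^{O(k)}$ clauses of width at most $k$, and none has to be derived
twice. So a refutation of width $k$, if there is one, can be found in time
$n^{O(k)}$. This argument does not preserve regularity. Different variables may
be lost at two occurrences of a clause, and then the derivation of one
occurrence may be useless for the other. What is known about finding narrow
regular refutations is the following.

\begin{thm}[Urquhart \cite{U12}, Berkholz \cite{Ber}]\label{berkholz}
Given a set of clauses $\Sigma$ and an integer $k$, the problem of deciding
whether $\Sigma$ has regular width at most $k$ is in PSPACE. It is
PSPACE-complete even for sets of clauses of width at most $3$.
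\end{thm}

Berkholz's reduction serves for general resolution too, and the width $k$ in it
grows with the input. It leaves open the possibility that, for fixed $k$, narrow
regular refutations are short and easy to find. The known separations of regular
from general resolution \cite{Go,AJPU,U11,VEJN} do not address this possibility,
since they do not provide narrow regular refutations. Indeed, it is observed in
\cite{U12} that the examples of \cite{AJPU,U11} have large regular width.

Trade-offs between size and width are known for tree resolution \cite{BS} and
for general resolution \cite{Th}. The first of these has narrow refutations of
constant width, but its lower bound applies only to trees. In the second, the
narrow refutations necessarily have unbounded width.

As for approximating size, Atserias and M\"uller \cite{AM} proved that it is
NP-hard to distinguish polynomial from exponential size in general resolution.
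Bell \cite{Bell} extended this to regular and ordered resolution; see also
\cite{BY}. In those reductions the hard instances are hard for general
resolution as well. All of the instances below are easy for general resolution,
so their difficulty is due to regularity alone.

\section{Local expanders}
\subsection{The graphs}

We use the graphs introduced by Erd\H{o}s, Graham and Szemer\'edi \cite{EGS}, in
the terminology of Alwen, Blocki and Pietrzak \cite{ABP}. The notion of a good
position and Lemma~\ref{reach} are one-sided versions of ideas from those
papers, and explicit constructions are given in \cite{BCLS}. We supply short
proofs of the statements we need. Throughout, $1/\delta$ is an integer and
$\delta\le 1/8$.

\begin{defi}
A \emph{$\delta$-local expander} is a directed graph on the \emph{positions}
$0,\dots,m$, all of whose edges $(v,u)$ have $v<u$, that satisfies the following
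condition. Whenever $v\ge0$, $r\ge1$, and $A\subseteq[v,v+r)$ and
$B\subseteq[v+r,v+2r)$ are sets of positions with $|A|,|B|\ge\delta r$, there is
an edge from $A$ to $B$.
\end{defi}

Taking $r=1$ shows that every pair $(v,v+1)$ of positions is an edge.

\begin{lem}\label{graph}
There is a constant $c$ such that, for $m\ge2$, a $\delta$-local expander on
$0,\dots,m$ with all degrees at most $\delta^{-c}\log m$ can be constructed in
time polynomial in $m$ and $1/\delta$.
\end{lem}

\begin{proof}
For every $q$, the Margulis--Gabber--Galil graph is an explicit $8$-regular
graph on $q^2$ vertices whose nontrivial eigenvalues have absolute value at most
$5\sqrt2$ \cite[Section~8]{HLW}. Raise it to a power of order $\log(1/\delta)$,
so that the normalized eigenvalue bound falls below $\delta/16$. The resulting
graph has degree $\delta^{-O(1)}$. By the expander mixing lemma, it has an edge
between any two sets of density at least $\delta/16$.

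For each $j\ge1$ with $4^j<16m$, and each multiple $a$ of $4^j/2$ with
$0\le a\le m$, place such a graph on the window $[a,a+4^j)$. Direct its edges
upwards, and delete loops and vertices beyond $m$. Each position lies in
$O(\log m)$ windows, which gives the degree bound.

Given $v,r,A,B$ as in the definition, we have $r\le m$. Choose $j$ with
$4r\le4^j<16r$. Then $[v,v+2r)$ lies in a window of length $4^j$, in which $A$
and $B$ have density greater than $\delta/16$.
\end{proof}

\subsection{Moving past obstacles}

Fix a $\delta$-local expander and a set $S$ of positions. A position $v$ is
\emph{good for $S$} if, for all $r\ge1$, the interval $[v,v+r)$ contains at
least $2\delta r$ integers outside $S$. A position that is good for $S$ lies
outside $S$, and is good for every subset of $S$. If $|S|\le W$, the condition
holds automatically for $r\ge2W$. In that case it depends only on
$S\cap[v,v+2W)$.

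We say that $u$ is \emph{$S$-reachable} from $v$ if there is a path from $v$ to
$u$, possibly of length zero, that has no position in $S$.

\begin{lem}\label{reach}
Let $v$ be good for $S$, and let $r\ge1$. At most $2\delta r$ positions in
$[v,v+r)\setminus S$ are not $S$-reachable from $v$.
\end{lem}

\begin{proof}
Let $U$ be the set of positions $u\ge v$ outside $S$ that are not $S$-reachable
from $v$. It suffices to prove that $|U\cap[v,v+r)|\le\delta r$ when $r$ is a
power of two. This is clear for $r=1$, so assume it for $r$.

If $v+r>m$, then the bound for $2r$ follows at once. Otherwise $[v,v+r)$
contains at least $2\delta r-\delta r=\delta r$ reachable positions. No edge
leads from these to $U$, so $U\cap[v+r,v+2r)$ has fewer than $\delta r$ members.
This gives the bound for $2r$.
\end{proof}

The next lemma says that when new obstacles spoil a good position, we can move
to another good position while skipping almost nothing but obstacles.

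\begin{lem}\label{move}
Let $S\subseteq S'$ be sets of positions with $|S'|\le W$. Suppose that $v$ is
good for $S$ but not for $S'$, and that $v+2W\le m+1$. Then some position $u$
with $v<u<v+2W$ is good for $S'$ and $S$-reachable from $v$. For the least such
$u$, at most $4\delta(u-v)$ positions in $[v,u)$ lie outside $S'$.
\end{lem}

\begin{proof}
Call a position \emph{bad} if it is not good for $S'$. Call an interval
\emph{dense} if less than a fraction $2\delta$ of its members lie outside $S'$.
Every bad position is the left end of a dense interval. Scanning from the left,
we can therefore cover the bad positions by disjoint dense intervals. Their
total length is at most $W/(1-2\delta)\le4W/3$.

By Lemma~\ref{reach}, at most $4\delta W\le W/2$ positions in
$[v,v+2W)\setminus S$ are not $S$-reachable from $v$. Since $4W/3+W/2<2W$, some
position in this interval is good for $S'$ and reachable. Let $u$ be the least
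one. As $v$ is bad, $u>v$.

If a dense interval $[x,y)$ has $x<u<y$, then $[x,u)$ is dense too, because $u$
is good for $S'$. So the bad positions in $[v,u)$ can be covered by disjoint
dense intervals contained in $[v,u)$. Together these contain at most
$2\delta(u-v)$ positions outside $S'$. Any other position in $[v,u)$ is good for
$S'$, hence lies outside $S$, and is unreachable by the choice of $u$. By
Lemma~\ref{reach}, there are at most $2\delta(u-v)$ such positions.
\end{proof}

\section{Constructing clause sets from quantified formulas}
\subsection{The basic construction}

Let
\[
 \Phi=Q_1x_1\cdots Q_nx_n\,(K_1\wedge\dots\wedge K_t)
\]
be a quantified Boolean formula with $n,t\ge1$. Each $K_j$ is a non-empty
disjunction of literals, and is allowed to be tautologous. Put $m=n+t$, and take
the $\delta$-local expander on $0,\dots,m$ from Lemma~\ref{graph}. A position
$i$ with $1\le i\le n$ is \emph{universal} if $Q_i=\forall$. All other positions
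are \emph{existential}. The variables $x_i$ do not themselves occur in the
clause set that we now build.

The \emph{chain} on a list of variables $p_1,\dots,p_r$ consists of new
variables $a_1,\dots,a_r$ and the clauses
\[
 p_r\to a_r,\qquad p_l,a_{l+1}\to a_l\quad(1\le l<r).
\]
Its \emph{head} is $a_1$. To \emph{select} $p_l$ is to set $a_1,\dots,a_l$ and
$p_l$ to $0$. If the remaining variables of the chain have the value $1$, this
satisfies all of its clauses.

Each position $v$ has two \emph{tracks}, $(v,0)$ and $(v,1)$. A track consists
of a list of new variables, called \emph{exits}, and a chain on this list. We
write $h(v,b)$ for the head of the chain, and $X(v,b)$ for the set of all exits
and chain variables of the track. Each exit $e$ has one or more \emph{targets},
and we include the clause $y\to e$ for each target $y$. The exits of the track
$(v,b)$ are as follows.
\begin{enumerate}[(1)]
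\item For each edge $(v,u)$ with $u$ existential, there is one exit, with the
two targets $h(u,0)$ and $h(u,1)$.
\item For each edge $(v,u)$ with $u$ universal, there are two exits. One has the
single target $h(u,0)$, and the other has the single target $h(u,1)$.
\item If $v=n+j$ with $1\le j\le t$, there is a \emph{test exit}. Its targets
are the variables $d(\lambda)$, defined next, for the literals $\lambda$ in
$K_j$.
\end{enumerate}
Every track has at least one exit.

Let $\lambda$ be $x_i$ or $\neg x_i$, and let $b$ be the value of $x_i$ that
makes $\lambda$ \emph{false}. Put $X(\lambda)=X(i,b)$. For each
$g\in X(\lambda)$ we introduce a variable $s_g$ and the two \emph{guarded
clauses}
\[
 s_g\vee g,\qquad s_g\vee\neg g .
\]
We add a chain on these variables $s_g$, and call its head $d(\lambda)$. Let
$Y(\lambda)$ be the set consisting of these $s_g$ and the variables of this
chain.

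The set $\Sigma_\delta(\Phi)$ consists of all the clauses just described,
together with $\neg h(0,0)$ and $\neg h(0,1)$. Its clauses have width at most
$3$, and it can be constructed in time polynomial in $1/\delta$ and the length
of $\Phi$. If $\|\Phi\|$ is the number of occurrences of literals in $\Phi$, the
number of clauses is
\begin{equation}\label{count}
 N=O(\delta^{-c}m\log m+\|\Phi\|).
\end{equation}
There are at most $N$ variables.

Splitting a clause on a variable that is needed elsewhere in the refutation is
the device used in \cite{AJPU,U11,U12}. Here the Prover is offered a choice of
such variables, and the right choice depends on the history of the play. He
follows a variable with value $0$ through the graph, and passing along the track
$(i,b)$ amounts to playing $x_i=b$. At a test exit he has to name a literal
$\lambda$ and query a variable of $X(\lambda)$. This is safe if he has not used
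the track that makes $\lambda$ false.

\begin{exa}
Suppose that $x_i$ is universal and $K_j=x_i\vee\neg x_i$. The Adversary decides
which track of position $i$ is used. At the test exit of position $n+j$, the
Prover can always turn to the other track, provided that he remembers which one
was used. His record need not contain this information, but the node of the
program that he occupies must reflect it.
\end{exa}

\subsection{Upper bounds}

In the next two lemmas, $\Sigma=\Sigma_\delta(\Phi)$ has $N$ clauses, and the
implied constants are absolute.

\begin{lem}\label{easy}
Whether $\Phi$ is true or false, $\Sigma$ has a slim program with $O(N)$ nodes.
It also has a regular tree refutation with size $O(N)$.
\end{lem}

\begin{proof}
List the variables as follows: first all the $s_g$, then the chains of the sets
$Y(\lambda)$, then the tracks from position $m$ down to position $0$. In each
track put the exits first, and in each chain use the order $a_r,\dots,a_1$.
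Every variable other than the $s_g$ is then the conclusion of a clause whose
other variables come earlier in the list.

Derive each $s_g$ from its guarded clauses. Derive the other variables in order,
as unit clauses, and finish with $\neg h(0,0)$. All derived clauses have width
at most $2$, so this refutation is a slim program.

For the second claim, query the variables in the order of the list, forgetting
nothing, until an answer is $0$. If this happens at $s_g$, then $g$ has not been
queried, and querying it falsifies a guarded clause. If it happens at any other
variable, a clause with that conclusion is falsified. If it never happens,
$\neg h(0,0)$ is falsified. This is a read-once tree with $O(N)$ nodes, so
Lemma~\ref{program} applies.
\end{proof}

\begin{lem}\label{upper}
If $\Phi$ is true, then $\Sigma$ has a slim read-once program with $O(2^nN)$
nodes. If in addition all quantifiers of $\Phi$ are existential, then $\Sigma$
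has a slim ordered program with $O(N)$ nodes.
\end{lem}

\begin{proof}
The Prover begins by querying $h(0,0)$, and wins if the answer is $1$. From then
on he works from a record consisting of a single variable with value $0$.
\begin{enumerate}[(1)]
\item If this is a chain variable $a_l$, he queries $p_l$. On the answer $0$ he
keeps only $p_l=0$. On the answer $1$ he wins if $l=r$, and otherwise queries
$a_{l+1}$. He then either wins or keeps only $a_{l+1}=0$.
\item If it is an exit, he chooses a target $y$ and queries it. He either wins
or keeps only $y=0$.
\item If it is $s_g$, he queries $g$ and wins.
\end{enumerate}
Such a program is slim. It remains to say how the targets are chosen.

Fix a winning strategy for the existential player in $\Phi$. While at position
$v$, the Prover has in mind an assignment $\tau$ to the variables $x_i$ with
$i\le v$, consistent with this strategy. The assignment $\tau$ is not part of
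his record. When he takes an exit leading to position $u$, he extends $\tau$ to
the variables $x_i$ with $i\le u$. Existential variables are set by the
strategy, and universal variables $x_i$ with $i<u$ are set to $0$. If $u$ is
universal, the exit has a single target $h(u,b)$, and he sets $x_u=b$. If $u$ is
existential, he chooses the target $h(u,\tau(x_u))$ when $u\le n$, and $h(u,0)$
when $u>n$.

By the time he reaches a test exit, $\tau$ is total and satisfies every $K_j$.
He chooses a target $d(\lambda)$ such that $\tau$ makes $\lambda$ true.

The positions visited increase, and no variable is queried twice within a track
or within $Y(\lambda)$. For $1\le i\le n$, the Prover queries variables of
$X(i,b)$ before the last step only if $\tau(x_i)=b$. Hence the last query, to a
variable in $X(\lambda)$, is new, and the program is read-once. An inner node is
determined by its record and the current $\tau$, so there are $O(2^nN)$ nodes.

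If all quantifiers are existential, then $\tau$ is always an initial part of one
fixed satisfying assignment, and the record alone determines the next move. So
there are $O(N)$ nodes. All paths respect the order that lists the chosen tracks
by increasing position, then the sets $Y(\lambda)$, and then the other tracks,
each chain being listed as $a_1,p_1,a_2,p_2,\dots$.
\end{proof}

\subsection{A strategy for the Adversary}

Let $\nu$ be a node in a regular refutation of $\Sigma_\delta(\Phi)$. A track is
\emph{spent} at $\nu$ if it contains a variable lost at $\nu$. A clause $K_j$ of
$\Phi$ is \emph{blocked} at $\nu$ if the track $X(\lambda)$ is spent at $\nu$
for every literal $\lambda$ in $K_j$. The following lemma shows that a narrow
refutation has to play almost all of the variables of $\Phi$, against any
choices of the universal player, while blocking few clauses.

\begin{lem}\label{adversary}
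Suppose that each variable of $\Phi$ occurs in at most $\Delta\ge1$ of the
$K_j$. Let $W\ge1$ be an integer with $W\le\delta n$ and $\Delta W\le\delta t$.
Let $\mathcal R$ be a regular refutation of $\Sigma_\delta(\Phi)$ with width
less than $W$. Then to each $\sigma\in\{0,1\}^n$ we can assign a node
$\nu_\sigma$ of $\mathcal R$ and a partial function $\tau_\sigma$ from
$\{1,\dots,n\}$ to $\{0,1\}$, so that:
\begin{enumerate}[\rm(1)]
\item $\tau_\sigma(i)=\sigma_i$ for every universal $i$ at which $\tau_\sigma$
is defined;
\item For all but at most $6\delta n$ of the indices $i\in\{1,\dots,n\}$, the
value $\tau_\sigma(i)$ is defined and the track $(i,\tau_\sigma(i))$ is spent at
$\nu_\sigma$;
\item At most $6\delta t$ of the clauses $K_j$ are blocked at $\nu_\sigma$;
\item Whether $\tau_\sigma(i)$ is defined, and its value if so, depend only on
the $\sigma_k$ with $k<i+4W$.
\end{enumerate}
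\end{lem}

\begin{proof}
Fix $\sigma$. Call both tracks of an existential position \emph{active}. At a
universal position $i$, only the track $(i,\sigma_i)$ is active. For a set $Z$
of variables, let $S(Z)$ be the set of positions that have an active track
meeting $Z$. Thus $|S(Z)|\le|Z|$. For a set $P$ of variables, let $\chi_P$ be
the total assignment that gives the value $0$ to exactly the members of $P$.

The Adversary follows a path in $\mathcal R$ from the root. Besides the current
node $\nu$, he keeps a position $v$ and a set $P$ of track variables, subject to
three conditions.
\begin{enumerate}[(a)]
\item $\chi_P$ falsifies $C_\nu$.
\item $v$ is good for $S(\var(C_\nu))$.
\item $P$ contains the heads of the active tracks of $v$. The only initial
clauses falsified by $\chi_P$ are chain clauses that have one of these heads as
conclusion.
\end{enumerate}
These hold at the root, with $v=0$ and $P=\{h(0,0),h(0,1)\}$. They imply that
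$\nu$ is not a leaf. For otherwise $C_\nu$ would contain the head of an active
track of $v$, by (a) and (c), and this contradicts (b).

The Adversary can \emph{advance} along an edge $(v,u)$ as follows. Each active
track of $v$ has an exit whose targets are precisely the heads of the active
tracks of $u$. He selects this exit in the chain of the track, adding to $P$ the
variables so set to $0$, and he adds its targets to $P$. Condition (c) then
holds with $u$ in place of $v$. In particular, the guarded clauses remain true,
since no $s_g$ is in $P$. Only variables in active tracks of $v$ and $u$ have
been added. So he can advance along any path that avoids $S(\var(C_\nu))$
without disturbing (a).

A round of play goes as follows. Let $z$ be the pivot of $\nu$, and put
\[
 Z=\var(C_\nu)\cup\{z\},\qquad S=S(\var(C_\nu)),\qquad S'=S(Z).
\]
Then $|S'|\le W$. If $v$ is good for $S'$, the Adversary stays at $v$.
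Otherwise he takes the least position $u$ supplied by Lemma~\ref{move}, and
advances along the lexicographically first path from $v$ to $u$ that avoids $S$.
For each $i\in S'\cap[v,u)$ with $1\le i\le n$, he defines $\tau_\sigma(i)$ to
be the least $b$ such that the track $(i,b)$ is active and meets $Z$.

In either case he then passes to the premiss of $\nu$ that is falsified by the
current $\chi_P$. The variables of this premiss lie in $Z$, and his position is
good for $S'$. So (a), (b) and (c) hold again.

He plays rounds as long as $v\le n$. Lemma~\ref{move} is applicable throughout,
because $2W\le t$. As he never reaches a leaf, some round must end at a position
$v^*$ with $n<v^*<n+2W$. Let $\nu_\sigma$ be the node at the end of that round,
and let $C$ be its clause. Property (1) is immediate.

To prove (2), note that the intervals $[v,u)$ crossed by the Adversary partition
$[0,v^*)$. By Lemma~\ref{move}, the number of indices at which $\tau_\sigma$ is
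undefined is at most
\[
 4\delta v^*\le4\delta(1+2\delta)n\le5\delta n .
\]
If $\tau_\sigma(i)$ is defined, then the track $(i,\tau_\sigma(i))$ contains a
variable that is a pivot before $\nu_\sigma$ on the Adversary's path. This
variable is lost at $\nu_\sigma$ unless it occurs in $C$. That exception affects
fewer than $W\le\delta n$ indices.

To prove (3), put $S=S(\var(C))$. Call $j\in\{1,\dots,t\}$ \emph{open} if $n+j$
is $S$-reachable from $v^*$, and $Y(\lambda)$ is disjoint from $\var(C)$ for all
$\lambda$ in $K_j$. We count the indices that are not open. Fewer than $2W$ of
the positions $n+j$ lie below $v^*$, and fewer than $W$ lie in $S$. By (b) and
Lemma~\ref{reach}, at most $2\delta t$ of the others are unreachable. The
condition on the sets $Y(\lambda)$ excludes at most $\Delta W$ indices. So at
most $3W+2\delta t+\Delta W\le6\delta t$ indices are not open.

It suffices to show that $K_j$ is not blocked when $j$ is open. Suppose that it
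is blocked. Advance from $v^*$ to $n+j$ along a path avoiding $S$, and select
the test exit in both tracks of $n+j$. For each $\lambda$ in $K_j$, choose a
variable $g\in X(\lambda)$ that is lost at $\nu_\sigma$, and select $s_g$ in the
chain with head $d(\lambda)$. Add to $P$ all of the variables so set to $0$.
None of them occurs in $C$, so $\chi_P$ still falsifies $C$. But now the only
initial clauses falsified by $\chi_P$ are guarded clauses for the chosen
variables $g$. Each of these contains a variable lost at $\nu_\sigma$, contrary
to Lemma~\ref{lost}.

Finally, in a round that begins at position $v$, the Adversary considers only
positions below $v+2W$ as destinations. Their goodness depends only on
$S'\cap[v,v+4W)$. So the round depends on $\sigma$ only through the $\sigma_k$
with $k<v+4W$. The status of $\tau_\sigma(i)$ is settled in the round that
crosses $i$. That round and all earlier ones begin at positions $v\le i$, which
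proves (4).
\end{proof}

\section{Separating regular width and size}

We first apply the construction to a formula that is trivially true, but in
which the Prover has a great deal to remember.

\begin{thm}\label{tradeoff}
For each $n\ge100$ there is a set $\Sigma_n$ of $O(n\log n)$ clauses, each of
width at most $3$, such that:
\begin{enumerate}[\rm(1)]
\item $\Sigma_n$ has a regular refutation with width $3$;
\item $\Sigma_n$ has a regular tree refutation with size $O(n\log n)$;
\item Every regular refutation of $\Sigma_n$ has width at least
$\lfloor n/100\rfloor$ or size at least $2^{n/3}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\delta=1/100$, and let $\Sigma_n=\Sigma_\delta(\Phi)$, where
\[
 \Phi=\forall x_1\cdots\forall x_n\ \bigwedge_{i=1}^n(x_i\vee\neg x_i).
\]
The number of clauses is given by \eqref{count}. Parts (1) and (2) follow from
Lemmas~\ref{program}, \ref{easy} and \ref{upper}.

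For (3), take a regular refutation with width less than
$W=\lfloor\delta n\rfloor$, and apply Lemma~\ref{adversary} with $t=n$ and
$\Delta=1$. For each node $\nu$, let $\beta(\nu)\in\{0,1\}^n$ have a $1$ in
place $i$ just when the track $(i,1)$ is spent at $\nu$.

Fix $\sigma\in\{0,1\}^n$. For all but $6\delta n$ indices $i$, the track
$(i,\sigma_i)$ is spent at $\nu_\sigma$. Both tracks of $i$ are spent just when
$x_i\vee\neg x_i$ is blocked, and this happens for at most $6\delta n$ indices.
Hence $\sigma$ differs from $\beta(\nu_\sigma)$ in at most $0.12n$ places.

A Hamming ball of radius $0.12n$ contains at most $2^{H(0.12)n}\le2^{0.53n}$
strings, where $H$ is the binary entropy function. The balls around the strings
$\beta(\nu)$ cover $\{0,1\}^n$, so the refutation has at least $2^{0.47n}$
nodes.
\end{proof}

Substitution removes the short, wide refutation and preserves the narrow one.

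\begin{thm}\label{main}
For each $n\ge100$ there is a set $\Pi_n$ of $O(n\log n)$ clauses, each of width
at most $6$, such that:
\begin{enumerate}[\rm(1)]
\item $\Pi_n$ has a regular refutation with width $6$ and size $2^{O(n)}$;
\item $\Pi_n$ has a general refutation with width $6$ and size $O(n\log n)$;
\item Every regular refutation of $\Pi_n$ has size $2^{\Omega(n)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Pi_n=\Sigma_n^\oplus$. Parts (1) and (2) follow from Lemmas~\ref{upper}
and \ref{easy}, by the first part of Lemma~\ref{xor}. By the second part of that
lemma, a regular refutation of $\Pi_n$ with size $S$ yields a regular refutation
of $\Sigma_n$ with size at most $S$ and width at most $\log_{4/3}S$.
Theorem~\ref{tradeoff} then gives $S\ge2^{n/3}$ or
$S\ge(4/3)^{\lfloor n/100\rfloor}$.
\end{proof}

In terms of the number $N$ of clauses, the lower bound is
$2^{\Omega(N/\log N)}$. Ben-Sasson, Impagliazzo and Wigderson \cite{BIW} showed
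that a refutation with size $L$ can be replaced by a tree refutation with size
$2^{O(L\log\log L/\log L)}$, and a smallest tree refutation is regular. So for
clause sets with general refutations of linear size, the exponent in
Theorem~\ref{main} is optimal up to a factor $O(\log\log N)$. The separations in
\cite{U11,VEJN} lose larger polylogarithmic factors in the exponent. Thus the
gap between regular and general resolution is close to its maximum even among
clause sets of constant regular width.

\section{The complexity of regular width and size}

We now apply the construction to many copies of a given formula. The copies are
interleaved, so that the Adversary has time to choose each universal value.

\begin{lem}\label{reduction}
Fix $\varepsilon$ with $0<\varepsilon<1$. Given a quantified Boolean formula
$\Psi$ in prenex conjunctive form, we can construct in polynomial time a set
$\Sigma=\Sigma_\delta(\Phi)$, with $N$ clauses, such that:
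\begin{enumerate}[\rm(1)]
\item If $\Psi$ is true, then $\Phi$ is true;
\item If all quantifiers of $\Psi$ are existential, then so are those of $\Phi$;
\item If $\Psi$ is false, then $\Sigma$ has regular width at least
$20N^{1-\varepsilon}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Psi$ have variables $y_1,\dots,y_s$, quantified in this order, and $q$
clauses. We may assume that $s,q\ge1$ and that no clause is empty. For a
constant $E$ to be chosen later, put
\[
 \ell=(s+q)^E,\qquad\delta=\frac1{8(s+q)},\qquad
 W=\lfloor\delta\ell/q\rfloor .
\]
Let $\Phi$ be the conjunction of $\ell$ copies of $\Psi$ on disjoint variables.
In copy $p$, where $1\le p\le\ell$, the variable $y_k$ is named
$x_{(k-1)\ell+p}$, and the variables of $\Phi$ are quantified in the order of
their indices. Thus $n=s\ell$ and $t=q\ell$, and (1) and (2) are clear.

By \eqref{count}, $N\le(s+q)^{O(1)}\ell\log\ell$, with an absolute constant in
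the exponent. For large $E$ we also have $W\ge\ell/(16(s+q)^2)$. So we can
choose $E$, depending only on $\varepsilon$, so that
$W\ge20N^{1-\varepsilon}$.

Suppose that $\Psi$ is false, but that $\Sigma$ has a regular refutation with
width less than $W$. Lemma~\ref{adversary} applies with $\Delta=q$. Fix a
winning strategy for the universal player in $\Psi$. It consists of a function
$f_k(y_1,\dots,y_{k-1})$ for each universal variable $y_k$, such that every
assignment obeying these functions falsifies a clause of $\Psi$.

We define $\sigma_i$ by recursion on $i=(k-1)\ell+p$. If $i$ is universal and
the values $\tau_\sigma(p),\tau_\sigma(\ell+p),\dots,\tau_\sigma(i-\ell)$ are all
defined, we let $\sigma_i$ be the result of applying $f_k$ to them. Otherwise we
put $\sigma_i=0$. Since $4W\le\ell$, part (4) of Lemma~\ref{adversary} shows
that the values consulted depend only on $\sigma_1,\dots,\sigma_{i-1}$. So the
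recursion is legitimate.

Call a copy \emph{complete} if, for each of its variables $x_i$, the value
$\tau_\sigma(i)$ is defined and the track $(i,\tau_\sigma(i))$ is spent at
$\nu_\sigma$. By part (2) of the lemma, at least $\ell-6\delta s\ell$ copies are
complete. On a complete copy, $\tau_\sigma$ obeys the universal strategy, by
part (1), and so it falsifies a clause $K_j$ of that copy. If $\lambda$ is a
literal of $K_j$ with variable $x_i$, then $X(\lambda)=X(i,\tau_\sigma(i))$, and
this track is spent. Hence $K_j$ is blocked at $\nu_\sigma$.

Part (3) of the lemma now gives $\ell-6\delta s\ell\le6\delta q\ell$. This is
impossible, because $6\delta(s+q)=3/4$.
\end{proof}

\begin{thm}\label{pspace}
For every fixed $k\ge3$, it is PSPACE-complete to decide whether a set of
clauses of width at most $3$ has a regular refutation of width at most $k$.
Moreover, for every $\varepsilon>0$, it is PSPACE-hard to distinguish sets of
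$N$ such clauses with regular width at most $3$ from those with regular width at
least $N^{1-\varepsilon}$.
\end{thm}

\begin{proof}
Membership in PSPACE is part of Theorem~\ref{berkholz}. For hardness, we reduce
from the evaluation of quantified Boolean formulas, using Lemma~\ref{reduction}.
If $\Psi$ is true, then $\Sigma$ has regular width at most $3$, by
Lemmas~\ref{upper} and \ref{program}. If $\Psi$ is false, its regular width is
at least $N^{1-\varepsilon}$. By taking $E$ large enough in the reduction, we
can also ensure that this exceeds $k$.
\end{proof}

\begin{thm}\label{np}
There is a constant $a$ such that the following problem is NP-hard for every
$\varepsilon>0$. Given a set $\Pi$ of $N$ clauses of width at most $6$, together
with a general refutation of $\Pi$ with width at most $6$ and size at most $aN$,
distinguish between these two cases:
\begin{enumerate}[\rm(1)]
\item $\Pi$ has an ordered, and hence regular, refutation with width at most $6$
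and size at most $aN$;
\item Every regular refutation of $\Pi$ has size at least
$2^{N^{1-\varepsilon}}$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $\varepsilon<1$. Given an instance of satisfiability, let $\Psi$
be its existential closure. Take $\Sigma$ from Lemma~\ref{reduction}, with $N_0$
clauses, and put $\Pi=\Sigma^\oplus$. Then $N_0\le N\le8N_0$. The proofs of
Lemmas~\ref{easy} and \ref{xor} construct the required general refutation in
polynomial time.

If $\Psi$ is true, then (1) holds by Lemmas~\ref{upper} and \ref{xor}. If $\Psi$
is false, Lemmas~\ref{reduction} and \ref{xor} show that the size $S$ of any
regular refutation of $\Pi$ satisfies $\log_{4/3}S\ge20N_0^{1-\varepsilon}$.
Since $20\log(4/3)>8$, it follows that $\log S\ge N^{1-\varepsilon}$.
\end{proof}

In particular, unless $\mathrm P=\mathrm{NP}$, no algorithm can turn a general
refutation into a regular refutation of the same clauses in time polynomial in
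the length of its input and the regular size. The gap in Theorem~\ref{np} is
close to the largest possible, since every contradictory set of $N$ clauses of
bounded width has regular size $2^{O(N)}$.

Two questions are left open. We do not know whether the width $6$ in
Theorem~\ref{main} can be lowered to $3$, as in Theorems~\ref{tradeoff} and
\ref{pspace}. Nor do we know whether clause sets of constant regular width can
require regular size exponential in their number of variables, without the loss
of a logarithmic factor.

\begin{thebibliography}{99}

\bibitem{AJPU} M.~Alekhnovich, J.~Johannsen, T.~Pitassi and A.~Urquhart.
An exponential separation between regular and general resolution.
\emph{Theory of Computing} 3:81--102, 2007.

\bibitem{ABP} J.~Alwen, J.~Blocki and K.~Pietrzak.
Sustained space complexity. In \emph{EUROCRYPT 2018}. arXiv:1705.05313.

\bibitem{AD} A.~Atserias and V.~Dalmau.
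A combinatorial characterization of resolution width.
\emph{Journal of Computer and System Sciences} 74:323--334, 2008.

\bibitem{AM} A.~Atserias and M.~M\"uller.
Automating resolution is NP-hard. \emph{Journal of the ACM} 67(5), 2020.

\bibitem{Bell} Z.~Bell.
Automating regular or ordered resolution is NP-hard.
ECCC Report TR20-105, 2020.

\bibitem{BS} E.~Ben-Sasson.
Size-space tradeoffs for resolution.
\emph{SIAM Journal on Computing} 38:2511--2525, 2009.

\bibitem{BIW} E.~Ben-Sasson, R.~Impagliazzo and A.~Wigderson.
Near optimal separation of tree-like and general resolution.
\emph{Combinatorica} 24:585--603, 2004.

\bibitem{BW} E.~Ben-Sasson and A.~Wigderson.
Short proofs are narrow---resolution made simple.
\emph{Journal of the ACM} 48:149--169, 2001.

\bibitem{Ber} C.~Berkholz.
On the complexity of finding narrow proofs. In \emph{FOCS 2012}. arXiv:1204.0775.

\bibitem{BCLS} J.~Blocki, M.~Cinkoske, S.~Lee and J.~Y.~Son.
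On explicit constructions of extremely depth robust graphs.
In \emph{STACS 2022}. arXiv:2110.04190.

\bibitem{BY} S.~Buss and E.~Yolcu.
Regular resolution effectively simulates resolution. arXiv:2402.15871, 2024.

\bibitem{EGS} P.~Erd\H{o}s, R.~L.~Graham and E.~Szemer\'edi.
On sparse graphs with dense long paths.
\emph{Computers and Mathematics with Applications} 1:365--369, 1975.

\bibitem{Go} A.~Goerdt.
Regular resolution versus unrestricted resolution.
\emph{SIAM Journal on Computing} 22:661--683, 1993.

\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson.
Expander graphs and their applications.
\emph{Bulletin of the American Mathematical Society} 43:439--561, 2006.

\bibitem{LNNW} L.~Lov\'asz, M.~Naor, I.~Newman and A.~Wigderson.
Search problems in the decision tree model.
\emph{SIAM Journal on Discrete Mathematics} 8:119--132, 1995.

\bibitem{Th} N.~Thapen.
A tradeoff between length and width in resolution.
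\emph{Theory of Computing} 12(5), 2016.

\bibitem{U11} A.~Urquhart.
A near-optimal separation of regular and general resolution.
\emph{SIAM Journal on Computing} 40:107--121, 2011.

\bibitem{U12} A.~Urquhart.
Width and size of regular resolution proofs.
\emph{Logical Methods in Computer Science} 8(2:08), 2012.

\bibitem{VEJN} M.~Vinyals, J.~Elffers, J.~Johannsen and J.~Nordstr\"om.
Simplified and improved separations between regular and general resolution by
lifting. In \emph{SAT 2020}.

\end{thebibliography}
\end{document}
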